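\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{Lem}{Lemma}[subsection]
\newtheorem{Th}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{RQ}[Lem]{Remark}
\newtheorem{Ex}[Lem]{Example}
\newtheorem{Cons}[Lem]{Construction}
\newtheorem{Not}[Lem]{Notation}
\newtheorem*{Cons*}{Construction}

\newcommand{\Ll}{\mathbb{L}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fBV}{\mathfrak{BV}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\RCrit}{\mathbf{Crit}}
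\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}

\title[Global BV Constructions]{Global BV Constructions and the Universal $(-1)$-Shifted Symplectic Stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Let $f$ be a function on a smooth variety $X$. The classical Batalin--Vilkovisky (BV) formalism \cite{BV81} is meant to describe the space of critical points of $f$ modulo all gauge symmetries, with a symplectic form of degree $-1$. What it produces is an algebra of formal power series. The purpose of this paper is to construct the space itself, as an algebraic stack with a universal property.

We first recall how the algebra is obtained when $X$ is affine.

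\begin{Cons*}[\cite{FK14}]\
\begin{enumerate}
\item Choose a Koszul--Tate resolution $\Sym_{\cO_X}(\Tt_X[1]\oplus\mathcal L_{\mathrm{KT}}[2])$ of the ring of the strict critical locus $\Crit(f)$. The module $\mathcal L_{\mathrm{KT}}$ records the infinitesimal symmetries of $f$ and all their higher relations.
\item Add ghost variables dual to $\mathcal L_{\mathrm{KT}}$, and complete along them.
\item Solve the classical master equation order by order in the ghosts.
\end{enumerate}
\end{Cons*}

Felder and Kazhdan prove that the result is unique up to stable equivalence, and for quasi-projective $X$ they glue the BRST complexes into a sheaf. In this construction the symmetries only act infinitesimally. They close only on the critical locus and up to homotopy, and there are usually infinitely many generations of them. No group is given which they come from.

Grataloup \cite[Section 5.1]{Gr23} proposed a geometric definition. A \emph{BV construction} is a quotient $Y$ of a critical locus $S$ of $f$ by a groupoid, with a $(-1)$-shifted symplectic form in the sense of \cite{PTVV} and a Lagrangian correspondence to the derived critical locus:
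\[\begin{tikzcd}[row sep=small]
& S\arrow[dl]\arrow[dr] & \\ Y && \RCrit(f).
\end{tikzcd}\]
Here $S$ lies between $\Crit(f)$ and $\RCrit(f)$, and the choice $S=\Crit(f)$ amounts to dividing by all symmetries. Such global quotients are known when a group or a groupoid acting on $X$ and preserving $f$ is given in advance \cite{AC21,BSS21,Gr23}. Existence and uniqueness in general are singled out in \cite{Gr23} as the main difficulty with the definition. We settle both for $S=\Crit(f)$, for every $f$.

The answer cannot be an Artin $m$-stack for a finite $m$, already for $f=xyz$ (Example \ref{ex:xyz}). We therefore use \emph{Artin $\infty$-stacks}. They have a smooth atlas by schemes locally of finite type, smooth relations, smooth relations between relations, and so on without end. In this setting all the BV stacks turn out to be open pieces of a single one.

\begin{Main}\label{A}
There is a $(-1)$-shifted symplectic Artin $\infty$-stack $\fBV$ with the following properties.
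\begin{enumerate}
\item For every scheme $S$, the space of smooth morphisms $S\to\fBV$ is the space of those closed $2$-forms of degree $-1$ on $S$ which define a d-critical structure in the sense of Joyce.
\item Every $(-1)$-shifted symplectic Artin $\infty$-stack has a unique \'etale morphism to $\fBV$ compatible with the forms. The truncation of every $(-1)$-shifted symplectic derived Artin stack has a unique smooth one.
\item The points of $\fBV$ are the germs of functions at a critical point, up to stable equivalence.
\end{enumerate}
\end{Main}

\begin{Main}\label{B}
Let $f$ be a function on a smooth scheme. The image $\BV(f)$ of $\Crit(f)$ in $\fBV$ is a global BV construction. Its relative tangent complex is the complex of symmetries $\mathcal L_{\mathrm{KT}}|_{\Crit(f)}$ of Felder and Kazhdan. Every other global BV construction on $\Crit(f)$ has a unique morphism to $\BV(f)$, and this morphism is \'etale and surjective.
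\end{Main}

Here and below, ``unique'' means that the space of choices is contractible. Theorem \ref{B} holds with any $(-1)$-shifted symplectic derived scheme in place of $\RCrit(f)$. We obtain the following dictionary:
\begin{center}
\begin{tabular}{|c|c|}
\hline
BV formalism & Geometry of $\fBV$\\ \hline
Action functional & Smooth morphism $\Crit(f)\to\fBV$\\
Solutions modulo gauge & Its image $\BV(f)$\\
Ghosts of all generations & Its relative tangent complex\\
Gauge equivalent solutions & Stably equivalent singularities of $f$\\ \hline
\end{tabular}
\end{center}

Both theorems come from a more general fact: in negative degree, the quotient by the kernel of a closed $2$-form always exists algebraically.

\begin{Main}\label{C}
Let $n<0$. The $\infty$-category of Artin $\infty$-stacks with a closed $2$-form of degree $n$, and smooth morphisms compatible with the forms, has a terminal object $\fP_n$. For a scheme $(S,\omega)$ we have
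\[\Tt_{S/\fP_n}\simeq\tau^{\leq0}\fib\big(\omega^\flat:\Tt_S\to\Ll_S[n]\big).\]
The same holds without forms: there is an Artin $\infty$-stack $\mathfrak S$ to which every scheme $S$ has a unique smooth morphism, and $\Tt_{S/\mathfrak S}$ is the sheaf of derivations of $\cO_S$.
\end{Main}

Thus $\mathfrak S$ is a stack of all singularities, somewhat as Olsson's stack \cite{Ol03} is a stack of all logarithmic structures. For $n=0$ the kernel of a closed form can have transcendental leaves, and the quotient does not exist (Remark \ref{rq:zero}).

The proof builds the stack one simplicial degree at a time. We enlarge a simplex by flowing along infinitesimal symmetries, and we make the flows algebraic by Artin approximation. Preserving a form is in general a differential equation, to which approximation does not apply. In negative degree it becomes a condition on coherent sheaves (Lemma \ref{lem:jets}), and this is why the quotient is algebraic. Non-degeneracy is never imposed. It follows from the formula for the tangent complex.

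The idea of making charts out of flows is that of the bi-submersions of Androulidakis and Skandalis \cite{AS09}. Laurent-Gengoux and Louis \cite{LL25} iterate it to integrate a singular foliation of a differentiable manifold to a Kan semi-simplicial manifold, and this is the closest construction to ours that we know. In our situation the base is singular, the form has to be preserved up to coherent homotopy, and the result is algebraic. The presentation of stacks by hypergroupoids follows Pridham \cite{Pr13}. D-critical loci are due to Joyce \cite{Jo15}, and truncations of $(-1)$-shifted symplectic derived schemes and $1$-stacks are d-critical by \cite{BBJ19,BBBJ15}. Theorem \ref{A} is a converse to this, with quotients in place of derived thickenings. The Darboux stack of \cite{HHR24} is a different object, which parametrizes the critical charts of a fixed derived stack.

Three limits of the results should be stated. We do not prove that the diagonals of our stacks are quasi-compact. We compare $\BV(f)$ with the construction of \cite{FK14} through the complex of symmetries, and not through the solution of the master equation. For the loci $S$ other than $\Crit(f)$ we prove that every BV construction by a derived Artin stack maps to $\BV(f)$ after truncation, but not that one exists.

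\subsection*{Notations and Conventions}
\begin{itemize}
\item The field $k$ is algebraically closed of characteristic $0$. Schemes are underived and locally of finite type over $k$, unless they are called derived. Symplectic derived stacks are locally of finite presentation, and $t_0$ is the truncation. An \emph{Artin stack} is $m$-geometric for some finite $m$.
\item Gradings are cohomological, and \emph{connective} means concentrated in degrees $\leq0$. Limits, pullbacks, $\otimes$ and $\Hom$ are derived unless stated otherwise, except that limits of schemes are taken in schemes. The space underlying $\tau^{\leq0}E$ is $\Omega^\infty E$.
\item A \emph{stack} is a hypercomplete \'etale sheaf of spaces on affine $k$-schemes of finite type.
\item A \emph{germ} is $U=\Spec A$, where $(A,\fm)$ is the henselization of a scheme at a $k$-point. The stalk of a stack $Y$ at $U$ is written $Y(A)$. Stalks preserve colimits and finite limits, and they detect equivalences. A morphism is \emph{surjective} if it is onto on $\pi_0$ of all stalks.
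\item A morphism out of a germ is \emph{smooth} if it is the germ of a smooth morphism. By Hensel's lemma, smooth morphisms of schemes have the lifting property along all surjections of rings of germs.
\end{itemize}

\section{Artin $\infty$-Stacks and Shifted Forms}

This section fixes the geometric setting. We define the stacks in Section \ref{sec:stacks} and their tangent complexes in Section \ref{sec:tangent}. Section \ref{sec:forms} describes closed $2$-forms of negative degree and their kernels. The facts we need on semi-simplicial objects are collected in Appendix \ref{app}.

\subsection{Smooth Morphisms and Hypergroupoids}\label{sec:stacks}

\begin{Def}
A morphism of stacks $Z\to Y$ is \emph{smooth} if the map
\[Z(A')\to Z(A)\times_{Y(A)}Y(A')\]
is onto on $\pi_0$ for every surjection $A'\to A$ of rings of germs with square-zero kernel. A \emph{chart} of $Y$ is a smooth morphism from a scheme or a germ.
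\end{Def}

For Artin stacks this is the usual notion. Smooth morphisms compose. If $Z'\to Z$ is surjective and the composite $Z'\to Z\to Y$ is smooth, then $Z\to Y$ is smooth.

\begin{Def}
A \emph{hypergroupoid} is a semi-simplicial scheme $X_\bullet$, with each $X_m$ a disjoint union of affine schemes, whose horn maps $X_m\to X(\Lambda^m_i)$ are smooth and surjective for all $m\geq1$ and all $i$. An \emph{Artin $\infty$-stack} is a stack which is the colimit $|X_\bullet|$ of a hypergroupoid.
\end{Def}

These are the Artin hypergroupoids of \cite{Pr13}, without degeneracies and without a bound on the dimension. Their face maps are smooth, because a simplex is obtained from any face by filling horns. An open subscheme of $X_0$ which is saturated for the relation $X_1$ spans a hypergroupoid, whose colimit we call an \emph{open substack}.

\begin{Ex}
Every Artin stack $Y$ is an Artin $\infty$-stack. Choose inductively for $X_m$ a smooth atlas of the $m$-th matching object, formed in stacks over $Y$. A horn map is the composite of this atlas with a pullback of the previous one. The colimit is $Y$ by Lemma \ref{lem:hyper}, applied to the fibers of the maps on stalks.
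\end{Ex}

\begin{Lem}\label{lem:charts}
Let $X_\bullet$ be a hypergroupoid and $Y=|X_\bullet|$.
\begin{enumerate}
\item The semi-simplicial set $X_\bullet(A)$ is Kan, with realization $Y(A)$. A surjection $A'\to A$ induces a Kan fibration $X_\bullet(A')\to X_\bullet(A)$.
\item The morphism $X_0\to Y$ is smooth and surjective.
\item For every chart $g:U\to Y$ there are a smooth surjection $U'\to U$ and a smooth morphism $U'\to X_0$ over $Y$.
\item The image of a smooth morphism from a scheme to $Y$ is open. Two charts through the same $k$-point of $Y$ are dominated there by a third one, which is smooth over both.
\end{enumerate}
\end{Lem}
\begin{proof}
Statement (1) is Hensel's lemma for the horn maps.

For (2), surjectivity is clear. Take $x\in X_0(A)$, $y'\in Y(A')$ and a path between their images. By Lemma \ref{lem:kan} we can represent $y'$ by a vertex and the path by an edge. We lift this edge starting from $y'$. Its other end is the required lift of $x$.

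For (3) we may assume that $g$ lifts to $\tilde g:U\to X_0$. Let $U'=U\times_{X_0}X_1$ be the scheme of pairs $(u,e)$, where $e$ is an edge starting at $\tilde g(u)$. It is smooth and surjective over $U$, and we map it to $X_0$ by the end of $e$. Take $(u,e)\in U'(A)$ and a lift $x'\in X_0(A')$ of the end of $e$. Since $g$ is smooth, there are a lift $u'$ of $u$ and a path from $\tilde g(u')$ to $x'$ which lifts $e$ up to homotopy. By (1) and Lemma \ref{lem:kan}, $e$ itself lifts to an edge from $\tilde g(u')$ to $x'$. Hence $U'\to X_0$ is smooth.

The image of $U'$ in $X_0$ is open, and it consists of the points equivalent to a point of $U$. For two charts $U$ and $V$, the scheme $U'\times_{X_0}V'$ is smooth over both. This proves (4).
\end{proof}

\subsection{Relative Tangent Complexes}\label{sec:tangent}

\begin{Def}
Let $Y$ be an Artin $\infty$-stack and $u:U=\Spec A\to Y$ a chart, with $U$ a germ. For a finitely generated $A$-module $M$ we set
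\[\Tt_Y(M)=\fib_u\big(Y(A\oplus M)\to Y(A)\big),\qquad \Tt_{U/Y}(M)=\fib\big(\Der(A,M)\to\Tt_Y(M)\big).\]
The \emph{relative tangent complex} is $\Tt_{U/Y}=\Tt_{U/Y}(A)$. For a chart which is a scheme, statements about $\Tt_{U/Y}$ are understood at every germ.
\end{Def}

If $Y$ is an Artin stack, then $\Tt_Y(M)=\tau^{\leq0}\Hom(u^*\Ll_Y,M)$ and $\Tt_{U/Y}$ is the usual relative tangent complex.

\begin{Lem}\label{lem:tangent}
These functors preserve finite products, and so take values in connective $A$-modules. The module $\Tt_Y(k)$ depends only on the image in $Y$ of the closed point. There are a cofiber sequence and an equivalence
\[\Tt_{U/Y}(M)\to\Der(A,M)\to\Tt_Y(M),\qquad \Tt_{U/Y}\otimes_AM\simeq\Tt_{U/Y}(M).\]
\end{Lem}
\begin{proof}
By Lemmas \ref{lem:charts}(1) and \ref{lem:kan}, the functor $Y$ preserves Cartesian squares of surjections of rings of germs. The rings $(A\oplus M)\times_A(A\oplus N)$ and $A\times_k(k\oplus k)$ give the first two claims.

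Let $0\to M'\to M\to M''\to0$ be exact. The identity $M\times_{M''}M=M\oplus M'$ shows that both functors send this sequence to a fiber sequence of spaces. Since $u$ is smooth, the maps $\Der(A,M)\to\Tt_Y(M)$ and $\Tt_{U/Y}(M)\to\Tt_{U/Y}(M'')$ are onto on $\pi_0$. The first fact gives the cofiber sequence. The second shows that $\Tt_{U/Y}(-)$ sends exact sequences to cofiber sequences.

Left Kan extension from free modules gives a natural map $\Tt_{U/Y}\otimes_AM\to\Tt_{U/Y}(M)$. Its cone $C(M)$ is connective, and it vanishes when $M$ is free. In that case $C(M'')\simeq C(M')[1]$. By induction all the cones are infinitely connective, hence zero.
\end{proof}

\subsection{Closed $2$-Forms of Negative Degree}\label{sec:forms}

We fix $n<0$. For a possibly derived $k$-algebra $R$ we put
\[\cC(R)=\fib(d:R\to\Ll_R)[n+1].\]
For $R$ discrete, let $\cA(R)=\Omega^\infty\cC(R)$ if $n<-1$. If $n=-1$, let $\cA(R)$ be the union of the components of $\Omega^\infty\cC(R)$ whose image in $R$ is nilpotent. The functor $\cA$ commutes with filtered colimits and defines a stack. The following is well known.

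\begin{Prop}
For $R$ of finite type, the de Rham differential identifies $\cA(R)$ with the space of closed $2$-forms of degree $n$ on $R$.
\end{Prop}
\begin{proof}
Let $\mathrm{DR}$ be the Hodge-completed derived de Rham complex of $R$. The closed forms are $\Omega^\infty F^2[n+2]$, and $\cC(R)=(\mathrm{DR}/F^2)[n+1]$. By \cite{Bh12}, $\mathrm{DR}$ computes algebraic de Rham cohomology. So it has no negative cohomology, and $H^0(\mathrm{DR})$ consists of the locally constant functions. These form a complement to the nilpotent classes in $H^0(\mathrm{DR}/F^2)$. Finally $H^1(F^2)\to H^1(\mathrm{DR})$ is zero; see \cite[Section 5]{Bh12}, \cite[Corollary 5.3]{To14} and \cite[Section 5]{BBJ19}. The claim follows from the long exact sequence of $F^2\to\mathrm{DR}\to\mathrm{DR}/F^2$.
\end{proof}

A stack with a closed $2$-form is thus a stack over $\cA$, and a morphism compatible with the forms is a morphism over $\cA$. To treat stacks without forms at the same time we allow $n=-\infty$. This means that $\cC=0$, $\cA=\Spec k$ and $\Ll[n]=0$.

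\begin{Def}
Let $z:U=\Spec A\to Z$ be a morphism of schemes or germs over $\cA$. Contraction with the form of $Z$, followed by $z^*\Ll_Z\to\Ll_A$, defines the \emph{kernel complex}
\[K(z)=\fib\big(\Hom(z^*\Ll_Z,A)\to\Ll_A[n]\big).\]
We write $K_U=K(\id_U)$, and $K_U(M)=\fib(\Hom(\Ll_A,M)\to\Ll_A\otimes M[n])$ for a module $M$.
\end{Def}

The complex $K(z)$ has finitely generated cohomology modules, and it is a functor of the object $Z$ under $U$.

\begin{Lem}\label{lem:K}
Let $U\xrightarrow{z}Z\xrightarrow{h}Z'$ be morphisms over $\cA$, with $h$ smooth.
\begin{enumerate}
\item The fiber of $K(z)\to K(hz)$ is the vector bundle $z^*\Tt_{Z/Z'}$. In particular this map is onto on $H^0$ and is an equivalence on $\tau^{\geq1}$.
\item If $hz$ is smooth too, then $z^*\tau^{\leq0}K_Z\to\tau^{\leq0}K(z)$ is an equivalence.
\end{enumerate}
\end{Lem}
\begin{proof}
The transitivity triangle gives (1). For (2), assume first that $z$ is smooth. Then $z^*$ is exact and commutes with the dual of $\Ll_Z$. So the cone of $z^*K_Z\to K(z)$ is $\Omega^1_{U/Z}[n-1]$, which sits in degree $1-n\geq2$, and the claim follows. In general, by (1), the two sides are extensions of $z^*\tau^{\leq0}K(h)$ and $\tau^{\leq0}K(hz)$ by the same bundle $z^*\Tt_{Z/Z'}$. By the first case both of these complexes are the pullback of $\tau^{\leq0}K_{Z'}$.
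\end{proof}

\begin{Cons}\label{cons:flat}
The projection $A\oplus M\to A$ and the derivation $A\oplus M\to M$ give maps
\[\textstyle\bigwedge^2\Ll_{A\oplus M}\to\bigwedge^2(\Ll_A\oplus M)\to\Ll_A\otimes M.\]
Let $(Y,\omega)$ be an Artin $\infty$-stack over $\cA$ with a chart $U=\Spec A$. We pull $\omega$ back to $A\oplus M$ and apply these maps to the underlying $2$-form. The result is a natural, hence $A$-linear, map
\[\omega^\flat:\Tt_Y(M)\to\tau^{\leq0}(\Ll_A\otimes M[n]).\]
On a scheme it is the contraction with $\omega$. Passing to fibers we get a natural map $\Tt_{U/Y}(M)\to K_U(M)$.
\end{Cons}

\section{Reduction by the Kernel of a $2$-Form}

In this section we prove Theorem \ref{C}. Section \ref{sec:flows} studies formal arcs which preserve the form. Section \ref{sec:versal} uses them to construct a hypergroupoid, and Section \ref{sec:terminal} shows that its colimit is terminal.

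\subsection{Formal Flows and Their Approximation}\label{sec:flows}

\begin{Not}
Fix a germ $U=\Spec A$ with a form $\omega\in\cA(A)$. For $Z$ over $\cA$ and an $A$-algebra $R$, let $Z_\omega(R)$ be the fiber of $Z(R)\to\cA(R)$ at the pullback of $\omega$.

We grade $R_j=A[t]/t^{j+1}$ by giving $t$ weight one. This grades $\cC(R_j)$, and we let $\cC(R_j)_{\leq j}$ be the part of weight at most $j$. The space of \emph{$j$-jets} is
\[J_j(Z)=\fib_\omega\big(Z(R_j)\to\Omega^\infty\cC(R_j)_{\leq j}\big).\]
Thus $J_0(Z)=Z_\omega(A)$. The fiber of $J_j(Z)$ over $z\in J_0(Z)$ is written $J_j(Z)_z$.
\end{Not}

The functor $\cA$ is not infinitesimally cohesive, and it is to get an obstruction theory that we discard the higher weights.

\begin{Lem}\label{lem:jets}
Let $Z$ be a scheme or a germ over $\cA$, and $z\in J_0(Z)$.
\begin{enumerate}
\item For $j\geq1$ there is a fiber sequence, natural in $(Z,z)$,
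\[J_j(Z)_z\to J_{j-1}(Z)_z\to\Omega^\infty K(z)[1].\]
In particular $J_1(Z)_z\simeq\Omega^\infty K(z)$.
\item The map $Z_\omega(A[[t]])\to\lim_jJ_j(Z)$ is an equivalence.
\item If $z$ is smooth, every point of $J_1(Z)_z$ lifts to $Z_\omega(A[[t]])$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) There is a Cartesian square of graded derived $k$-algebras:
\[\begin{tikzcd}
k[t]/t^{j+1}\arrow[r]\arrow[d] & k[t]/t^j\arrow[d]\\
k\arrow[r] & k\oplus kt^j[1].
\end{tikzcd}\]
Let $B$ be one of its corners and $1\leq i\leq j$. The map $d:B_i\to(\Ll_B)_i$ in weight $i$ is an equivalence, because $d(t^i)=it^{i-1}dt$ and $k$ has characteristic $0$. (For $B=k[t]/t^j$ and $i=j$ both sides vanish.) Since $\Ll_{A\otimes B}=(\Ll_A\otimes B)\oplus(A\otimes\Ll_B)$, we get a natural equivalence
\begin{equation}\label{eq:weight}
\cC(A\otimes B)_i\simeq\Ll_A\otimes B_i[n].
\end{equation}
Therefore $B\mapsto\cC(A\otimes B)_{\leq j}$ preserves the square, and $\cC(R_{j-1})_{\leq j}=\cC(R_{j-1})_{\leq j-1}$. The functor $B\mapsto Z(A\otimes B)$ also preserves the square.

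We take the fibers of $Z(A\otimes B)\to\Omega^\infty\cC(A\otimes B)_{\leq j}$ at $\omega$, and then the fibers over $z$. Three of the corners become $J_j(Z)_z$, $J_{j-1}(Z)_z$ and a point. The last one becomes the fiber of
\[\Omega^\infty\Hom(z^*\Ll_Z,A[1])\to\Omega^\infty\Ll_A[n+1].\]
Up to a universal sign this is the map of Construction \ref{cons:flat} for $M=A[1]$, that is, the contraction. Its fiber is $\Omega^\infty K(z)[1]$.

(2) We have $Z(A[[t]])=\lim Z(R_j)$. So it suffices to show that
\[\Omega^\infty\cC(A[[t]])\to\Omega^\infty\lim\nolimits_j\cC(R_j)_{\leq j}=\Omega^\infty\fib\Big(A[[t]]\to\prod\nolimits_j(\Ll_{A[t]})_j\Big)[n+1]\]
is an inclusion of components. The ring $A$ is excellent, so $A\to A[[t]]$ is regular. By Popescu's theorem \cite{Po86}, a regular morphism of noetherian rings is a filtered colimit of smooth ones. Hence $\Ll_{A[[t]]/A}$ is a flat module in degree $0$, and for $i\geq1$ we get
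\begin{equation}\label{eq:coh}
H^{-i}(\Ll_{A[[t]]})=H^{-i}(\Ll_A)\otimes_AA[[t]]=H^{-i}(\Ll_A)[[t]].
\end{equation}
The last equality holds because $H^{-i}(\Ll_A)$ is finitely generated. Thus $\Ll_{A[[t]]}\to\prod_j(\Ll_{A[t]})_j$ is an isomorphism on negative cohomology. The induced map on the fibers of $d$ is then an isomorphism on negative cohomology and is injective on $H^0$. Since $n+1\leq0$, this is what we need.

(3) By Lemma \ref{lem:K}(1) we may assume that $z=\id_U$. A point of $J_1(U)_{\id}$ is a derivation $\xi$ of $A$ with a nullhomotopy of $\iota_\xi\omega$. Put $\phi=\exp(t\xi):A\to A[[t]]$. By (2) and \eqref{eq:weight}, it is enough to show that for $j\geq2$ the weight $j$ component $\alpha_jt^j\in H^n(\Ll_A)t^j$ of $\phi^*\omega$ vanishes. We have $\partial_t\circ\phi=\phi\circ\xi$. Contracting the underlying $2$-forms we find, in the module \eqref{eq:coh},
\[\pm\sum\nolimits_{j\geq1}j\alpha_jt^{j-1}=\iota_{\partial_t}\phi^*\omega=\phi^*\iota_\xi\omega=0.\qedhere\]
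\end{proof}

Let $A\{t\}$ be the henselization of $A[t]$ at $(\fm,t)$. We use Artin approximation \cite{Ar69} in the following standard form.

\begin{Lem}\label{lem:artin}
Let $F$ be a functor from $A\{t\}$-algebras to spaces which commutes with filtered colimits. Then $\pi_0F(A\{t\})$ and $\pi_0F(A[[t]])$ have the same image in $\pi_0F(R_1)$.
\end{Lem}
\begin{proof}
The map $A\{t\}\to A[[t]]$ is a completion of an excellent ring, so it is regular. By Popescu's theorem a point of $F(A[[t]])$ comes from a smooth $A\{t\}$-algebra $B$. The composite $B\to A[[t]]\to R_1$ lifts to $A\{t\}$ by Hensel's lemma.
\end{proof}

\subsection{The Hypergroupoid of Versal Simplices}\label{sec:versal}

\begin{Cons}
We define a semi-simplicial object $X_\bullet$ in schemes over $\cA$. Let $X_0$ be the disjoint union of all affine schemes over $\cA$, one in each equivalence class.

Let $m\geq1$ and assume that $X_0,\dots,X_{m-1}$ are defined. Let $P_m$ be the $m$-th matching object, formed in stacks over $\cA$. A morphism $p:U\to P_m$ is a form on $U$ together with a coherent family of morphisms $p_\sigma:U\to X_{\dim\sigma}$ over $\cA$, indexed by the proper faces $\sigma$ of $\Delta^m$. For $U$ affine or a germ we put
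\[K(p)=\lim\nolimits_\sigma K(p_\sigma),\qquad Q(p)=\coker\big(H^0K_U\to H^0K(p)\big).\]
We call $p$ \emph{admissible} if its vertices $p_0,\dots,p_m:U\to X_0$ are smooth. We call it \emph{versal} if moreover $Q(p)=0$. We define $X_m\to P_m$ to be the disjoint union of all versal morphisms from affine schemes, one in each equivalence class.
\end{Cons}

By construction all the vertex maps $X_m\to X_0$ are smooth. Versality says that every first order deformation of the boundary comes from a symmetry of $U$. The next lemma shows that it is stable under pullbacks which need not be flat.

\begin{Lem}\label{lem:Q}
Let $m\geq1$ and let $U\xrightarrow{w}W\xrightarrow{q}P_m$ be such that $q$ and $p=qw$ are admissible. Let $D(w)$ be the fiber of $K(w)\to K(p)$. Then
\[H^1D(w)=\coker\big(H^0K(w)\to H^0K(p)\big),\]
and this module is the underived pullback of $Q(q)$. In particular it vanishes if $q$ is versal.
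\end{Lem}
\begin{proof}
For morphisms to schemes or germs write $K'=\tau^{\leq0}K$. Put $K'(p)=\lim_\sigma K'(p_\sigma)$, and let $D'(w)$ be the fiber of $K'(w)\to K'(p)$. We prove by induction on $m$ both the lemma and the fact that $D'(w)$ is connective when $q$ is versal.

The complexes $K(w)$ and $K(p_\sigma)$ form a diagram indexed by all the faces of $\Delta^m$. By Lemma \ref{lem:K}(1), its maps to the vertices are equivalences on $\tau^{\geq1}$. So $\tau^{\geq1}$ of the diagram is constant, with a value $E$ concentrated in degrees $\geq1$. We obtain fiber sequences
\[K'(p)\to K(p)\to E^{\partial\Delta^m},\qquad D'(w)\to D(w)\to E[-m].\]
Their last terms are in degrees $\geq1$ and $\geq2$ respectively. Hence $H^0K'(p)=H^0K(p)$ and $H^1D'(w)=H^1D(w)$.

We build $\partial\Delta^m$ one cell at a time. This writes $K'(p)$ as an iterated extension of the $K'(p_i)$ and of the $D'(p_\sigma)$ with $1\leq\dim\sigma<m$. These are connective by induction, so $K'(p)$ is connective. Therefore $D'(w)$ is concentrated in degrees $\leq1$, and its $H^1$ is the cokernel in the statement.

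Finally, Lemma \ref{lem:K}(2), with $h$ a vertex map, gives $D'(w)\simeq w^*D'(\id_W)$. The top cohomology of $D'(w)$ is thus the underived pullback of $H^1D'(\id_W)=Q(q)$.
\end{proof}

The following proposition is the main step of the construction.

\begin{Prop}\label{prop:fill}
Every admissible morphism $p:U\to P_m$ from a germ lifts to $X_m$.
\end{Prop}
\begin{proof}
We use induction on the minimal number of generators of $Q(p)$. If $Q(p)=0$, then $p$ spreads out to a versal morphism from an affine \'etale neighborhood, because $Q$ is coherent. So $p$ lifts. Otherwise choose $v\in H^0K(p)$ with nonzero image in $Q(p)/\fm Q(p)$. We use the notation of Section \ref{sec:flows} for $U=\Spec A$, and we put
\[F(R)=\lim\nolimits_\sigma(X_{\dim\sigma})_\omega(R),\qquad J^\partial_j=\lim\nolimits_\sigma J_j(X_{\dim\sigma})_{p_\sigma},\qquad V_j=\prod\nolimits_{i=0}^mJ_j(X_0)_{p_i}.\]
By Lemma \ref{lem:jets}(1), $v$ defines a point of $J_1^\partial$.

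\emph{Step 1: a formal arc with derivative $v$.} The $p_i$ are smooth. By Lemma \ref{lem:jets}(3), the image of $v$ in $V_1$ lifts to a point of $\lim V_j$, which we fix. Let $N$ be the fiber of $K(p)\to\bigoplus_iK(p_i)$. By Lemma \ref{lem:jets}(1) there are fiber sequences
\[J_j^\partial\to J_{j-1}^\partial\times_{V_{j-1}}V_j\to\Omega^\infty N[1].\]
The complex $N$ is an iterated extension of the $D(p_\sigma)$ with $1\leq\dim\sigma<m$. So $H^1N=0$ by Lemma \ref{lem:Q}, and we can lift $v$ successively to all the $J_j^\partial$. By Lemma \ref{lem:jets}(2) this gives a point of $F(A[[t]])$ with $1$-jet $(p,v)$.

\emph{Step 2: an algebraic arc.} The functor $F$ commutes with filtered colimits, and the $1$-jet of a point depends only on its image in $F(R_1)$. By Lemma \ref{lem:artin} there is a point of $F(A\{t\})$ with $1$-jet $(p,v)$. In other words, let $W=\Spec A\{t\}$ carry the form pulled back from $U$, and let $w:U\to W$ be the zero section. We have found $q:W\to P_m$ with $qw\simeq p$.

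The morphisms $(q_i,t):W\to X_0\times\Aa^1$ are smooth on the fiber $t=0$, and $W$ is flat over $\Aa^1$. They are therefore smooth, and $q$ is admissible.

\emph{Step 3: the cokernel decreases.} The $1$-jet of $\id_W$ is a class in $H^0K(w)$ which maps to $v$. The map $H^0K_U\to H^0K(p)$ also factors through $H^0K(w)$. By Lemma \ref{lem:Q}, $Q(q)/tQ(q)$ is a quotient of $Q(p)/Av$. So $Q(q)$ needs fewer generators than $Q(p)$. By induction $q$ lifts to $X_m$, and so does $p$.
\end{proof}

\begin{Prop}
The semi-simplicial scheme $X_\bullet$ is a hypergroupoid.
\end{Prop}
\begin{proof}
We treat the horns $\Lambda=\Lambda^m_i$ by induction on $m$. For $m=1$ the horn maps are the vertex maps, which are smooth. They are surjective by Proposition \ref{prop:fill}, applied to the diagonal $X_0\to P_1$.

Let $m\geq2$. The horn $\Lambda$ is obtained from any of its vertices by filling horns of smaller dimension. So $X(\Lambda)$ is built from $X_0$ by pullbacks of smooth morphisms, and its vertex maps are smooth. Since $\Lambda$ is contractible, $X(\Lambda)$ is also the limit formed over $\cA$. Hence
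\[P_m=X(\Lambda)\times_{P_{m-1}}X_{m-1}.\]
A germ of $X(\Lambda)$ is admissible over $P_{m-1}$. By Proposition \ref{prop:fill} it lifts to $X_{m-1}$, hence to $P_m$, and then to $X_m$. So the horn map is surjective.

Let $q:W\to P_m$ be versal and let $\lambda:W\to X(\Lambda)$ be its horn. The functor $K$ preserves pullbacks of smooth morphisms, so $K(\lambda)=\lim_{\sigma\subset\Lambda}K(q_\sigma)$. The fibers of the two maps $K_W\to K(q)\to K(\lambda)$ are then $D(\id_W)$ and $D(q_\tau)$, where $\tau$ is the missing face. Both have vanishing $H^1$ by Lemma \ref{lem:Q}, and so does the fiber of the composite. Choose a vertex. By Lemma \ref{lem:K}(1), this last fiber is also the fiber of the map of vector bundles
\[\Tt_{W/X_0}\to\lambda^*\Tt_{X(\Lambda)/X_0}.\]
This map is therefore onto, and $\lambda$ is smooth.
\end{proof}

\subsection{The Terminal Stack}\label{sec:terminal}

We define $\fP_n=|X_\bullet|$, which is an Artin $\infty$-stack over $\cA$, and $\mathfrak S=\fP_{-\infty}$. Theorem \ref{C} is the following statement.

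\begin{Th}\label{th:terminal}\
\begin{enumerate}
\item For every Artin $\infty$-stack $Z$ over $\cA$, the space of smooth morphisms $Z\to\fP_n$ over $\cA$ is contractible.
\item For every chart $U\to\fP_n$, the map $\Tt_{U/\fP_n}\to\tau^{\leq0}K_U$ is an equivalence.
\end{enumerate}
\end{Th}
\begin{proof}
Write $Y=\fP_n$ and fix a germ $(U=\Spec A,\omega)$. For $j=0,1$ let $E^j_m\subset J_j(X_m)$ consist of the jets whose underlying morphism $U\to X_m$ has smooth vertices.

The matching maps of the semi-simplicial space $E^j_\bullet$ are onto on $\pi_0$. In degree $0$ this says that $U$ has a smooth morphism to $X_0$ over $\cA$, which holds by the definition of $X_0$. In degree $m\geq1$, a point of the matching object is an admissible $p:U\to P_m$, together with a class $v\in H^0K(p)$ if $j=1$. We lift $p$ by Proposition \ref{prop:fill} and then $v$ by Lemma \ref{lem:Q}. By Lemma \ref{lem:hyper}, the spaces $|E^0_\bullet|$ and $|E^1_\bullet|$ are contractible.

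Realization commutes with taking fibers over a fixed space. So Lemma \ref{lem:kan}(3), applied to $X_\bullet(R_j)$, shows that $|E^j_\bullet|$ is a union of components of $J_j(Y)$. For $j=0$ it consists of the morphisms $U\to Y$ which can be represented by a smooth morphism to $X_0$. Since $X_\bullet(R_1)\to X_\bullet(A)$ is a Kan fibration, $|E^1_\bullet|$ is the preimage of $|E^0_\bullet|$.

We claim that $|E^0_\bullet|$ is the space of all smooth morphisms $U\to Y$ over $\cA$. Its points are smooth by Lemma \ref{lem:charts}(2). Let $g_0$ be one of them and let $g$ be any smooth morphism. By Lemma \ref{lem:charts}(3) there is a smooth morphism of germs $U'\to U$ after which $g$ is represented by a smooth morphism to $X_0$. The same is true of $g_0$. The contractibility for $U'$ shows that $g$ and $g_0$ are equivalent over $U'$. They are then equivalent over $U$, because $U'\to U$ has a section. This proves the claim.

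(1) If $Z$ is a scheme, the smooth morphisms to $Y$ over $\cA$ form a hypercomplete sheaf on the small \'etale site of $Z$. Its stalks are contractible by the claim, so its space of sections is contractible. If $Z=|Z_\bullet|$, a morphism $Z\to Y$ is smooth if and only if all the $Z_m\to Y$ are. The space in question is then a limit of contractible spaces.

(2) Let $u:U\to Y$ be a chart. The fiber of $J_1(Y)\to J_0(Y)$ at $u$ is a fiber of $|E^1_\bullet|\to|E^0_\bullet|$, so it is contractible. By \eqref{eq:weight} it is also the fiber at $0$ of $\omega^\flat:\Tt_Y(A)\to\Omega^\infty\Ll_A[n]$. Therefore the maps from $\Der(A,A)$ to $\Tt_Y(A)$ and to $\Omega^\infty\Ll_A[n]$ have the same fiber at $0$. These fibers are $\Tt_{U/Y}$ and $\Omega^\infty K_U$.
\end{proof}

\begin{Cor}\label{cor:points}
Two germs over $\cA$ define the same point of $\fP_n$ if and only if they become isomorphic over $\cA$ after multiplying each by the germ of some affine space. In particular the points of $\mathfrak S$ are the singularities of schemes up to smooth factors.
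\end{Cor}
\begin{proof}
A germ which is smooth over $U$ is the germ of $U\times\Aa^r$. So the condition is necessary by Lemma \ref{lem:charts}(4). It is sufficient by Theorem \ref{th:terminal}(1).
\end{proof}

\begin{RQ}\label{rq:zero}
The hypothesis $n<0$ enters in Lemmas \ref{lem:K}(2) and \ref{lem:jets}(2), and it cannot be dropped. On $\mathbb G_m^2\times\Aa^1$, the closed form $(dx/x-\sqrt2\,dy/y)\wedge dz$ has kernel spanned by $\sqrt2\,x\partial_x+y\partial_y$. No algebraic curve is tangent to this vector field, so its leaves are not the orbits of a smooth algebraic groupoid.
\end{RQ}

\section{The Universal Symplectic Stack and BV Constructions}

From now on $n=-1$. In Section \ref{sec:nd} we find the locus where the form on $\fP_{-1}$ is symplectic. We deduce Theorem \ref{B} in Section \ref{sec:bv}, and we describe the points of the stacks and two examples in Section \ref{sec:ex}.

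\subsection{Non-Degeneracy and d-Critical Structures}\label{sec:nd}

\begin{Def}\label{def:nd}
Let $(Y,\omega)$ be an Artin $\infty$-stack over $\cA$, and let $\Spec A\to Y$ be a chart with closed point $y$. The form is \emph{non-degenerate at $y$} if
\[\omega^\flat:\Tt_Y(k)\to\tau^{\leq0}(\Ll_A\otimes_Ak[-1])\]
is an equivalence. It is \emph{symplectic} if this holds at every $k$-point. A morphism is \emph{\'etale} if it is smooth and induces equivalences on $\Tt(k)$ at all $k$-points.
\end{Def}

A smooth morphism of germs does not change the target of $\omega^\flat$. By Lemma \ref{lem:charts}(4) the condition is therefore independent of the chart.

\begin{RQ}
This is the condition of \cite{PTVV}, in a form which needs no boundedness. The tangent cohomology $H^i_y$ of $Y$ at $y$ is that of $\Tt_Y(k)$ for $i\leq0$. For $i\geq1$ it is that of any chart, namely the dual of $H^{-i}(\Ll_A\otimes k)$. Definition \ref{def:nd} says that the pairings $H^{-i}_y\times H^{i+1}_y\to k$ are perfect for all $i\geq0$. By graded skew-symmetry these are all the components of a $2$-form of degree $-1$.
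\end{RQ}

\begin{Cons}\label{cons:dcrit}
We recall how $\cA$ is related to Joyce's sheaf $\mathcal S^0$; compare \cite[Section 6]{BBJ19}. Let $U$ be a closed subscheme of a smooth affine scheme $V$, with ideal $I=(g_a)$. Choose a semi-free resolution $(\cO_V[y_a,\dots],\delta)$ of $\cO_U$ with $\delta y_a=g_a$.

A class in $H^0\cC(\cO_U)$ is represented by a function $f$ on $V$ and a $1$-form $\theta$ of degree $-1$ with $\delta\theta=df$. After adding a coboundary we can assume that $\theta=\sum y_a\alpha_a$ with $\alpha_a\in\Omega^1_V$. Then $df=\sum g_a\alpha_a$, and the class determines, and is determined by, $f$ modulo $I^2$. Thus
\[\pi_0\cA(U)=\{f\in\sqrt I/I^2\ :\ df\in I\Omega^1_V\}=\Gamma(U,\mathcal S^0_U).\]
The underlying $2$-form is $d\theta$.
\end{Cons}

Following \cite{Jo15}, a form on a scheme is \emph{d-critical} if Zariski locally one can choose $V$ and $f$ as above with $U=\Crit(f)$. The canonical form of $\RCrit(f)$ is given by $f$ and $\theta=\sum y_i\,dx_i$. So a form is d-critical if and only if it is locally equivalent to the restriction of such a canonical form. On an affine scheme every d-critical structure comes from a form.

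\begin{Lem}\label{lem:split}
Let $R$ be a $(-1)$-shifted symplectic derived Artin stack. Let $U\to t_0R$ be a chart, with $U$ a germ carrying the pulled back form. There is a fiber sequence, natural in $M$,
\[\Hom(\Ll_{U/R},M)\to K_U(M)\to\Ll_{U/R}\otimes M[-2],\]
and $H^1K_U(k)=0$. If $R$ is a derived scheme and $U$ is a germ of $t_0R$, then
\[\tau^{\leq0}K_U(M)\simeq\Ll_{U/R}\otimes M[-2].\]
\end{Lem}
\begin{proof}
The contraction with the form factors as
\[\Hom(\Ll_U,M)\to\Hom(\Ll_R|_U,M)\simeq\Ll_R|_U\otimes M[-1]\to\Ll_U\otimes M[-1].\]
The fibers of the two outer maps are the two ends of the sequence. The complex $\Ll_{t_0R/R}$ is concentrated in degrees $\leq-2$, and $U\to t_0R$ is smooth. So $H^{-1}(\Ll_{U/R}\otimes k)=0$, and for $M=k$ both ends have vanishing $H^1$. In the last case $\Ll_{U/R}$ itself is in degrees $\leq-2$. The first term is then in degrees $\geq2$, and the third is connective.
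\end{proof}

\begin{Th}\label{th:nd}
Let $(S,\omega)$ be a scheme over $\cA$, and let $U=\Spec A$ be its germ at $x\in S(k)$. The following are equivalent.
\begin{enumerate}
\item The form $\omega$ is d-critical near $x$.
\item The form of $\fP_{-1}$ is non-degenerate at the image of $x$.
\item The germ $U$ is a chart, over $\cA$, of an Artin $\infty$-stack whose form is non-degenerate at the image of $x$.
\item The contraction $\Der(A,k)\to H^{-1}(\Ll_A\otimes k)$ is onto.
\end{enumerate}
\end{Th}
\begin{proof}
$(1)\Rightarrow(2)$. Put $Y=\fP_{-1}$. We can apply Lemma \ref{lem:split} with $R=\RCrit(f)$. By that lemma and Lemma \ref{lem:tangent}, both sides of
\[\Tt_{U/Y}(M)\to\tau^{\leq0}K_U(M)\]
are obtained from their value at $M=A$ by tensoring with $M$. For $M=A$ the map is an equivalence by Theorem \ref{th:terminal}(2). So it is an equivalence for $M=k$. Consider the diagram:
\[\begin{tikzcd}
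\Tt_{U/Y}(k)\arrow[r]\arrow[d,"\simeq"] & \Der(A,k)\arrow[r]\arrow[d,equal] & \Tt_Y(k)\arrow[d,"\omega^\flat"]\\
\tau^{\leq0}K_U(k)\arrow[r] & \Der(A,k)\arrow[r] & \tau^{\leq0}(\Ll_A\otimes k[-1]).
\end{tikzcd}\]
The top row is a cofiber sequence by Lemma \ref{lem:tangent}. The bottom row is one because $H^1K_U(k)=0$. Hence $\omega^\flat$ is an equivalence.

The implication $(2)\Rightarrow(3)$ is trivial. The implication $(3)\Rightarrow(4)$ holds because $\Der(A,k)\to H^0\Tt_Y(k)$ is onto for any chart.

$(4)\Rightarrow(1)$. Use Construction \ref{cons:dcrit} near $x$, with $\dim V$ equal to the embedding dimension at $x$. Then $H^{-1}(\Ll_A\otimes k)=I/\fm I$, where $dy_a$ corresponds to $g_a$. The contraction of $d\theta$ with $\xi\in T_xV$ is, up to sign, $\sum\alpha_a(\xi)g_a=\xi(f)$. By Nakayama's lemma, (4) says that the partial derivatives of $f$ generate $I$ near $x$.
\end{proof}

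Applied to $S=X_0$, the theorem shows that non-degeneracy is an open condition on $\fP_{-1}$.

\begin{Def}
The \emph{universal $(-1)$-shifted symplectic stack} $\fBV$ is the open substack of $\fP_{-1}$ on which the form is non-degenerate.
\end{Def}

\begin{proof}[Proof of Theorem \ref{A}, parts (1) and (2)]
Let $Z$ be an Artin $\infty$-stack over $\cA$. By Theorem \ref{th:nd}, its unique smooth morphism to $\fP_{-1}$ lands in $\fBV$ if and only if the charts of $Z$ are d-critical. When $Z$ is a scheme this gives part (1).

If $Z$ is symplectic, its charts satisfy condition (3) of Theorem \ref{th:nd}. The morphism $Z\to\fBV$ is \'etale, because for a chart $\Spec A$ of $Z$ the maps $\omega^\flat$ identify both $\Tt_Z(k)$ and $\Tt_{\fBV}(k)$ with $\tau^{\leq0}(\Ll_A\otimes k[-1])$. If $Z=t_0R$ with $R$ symplectic, its charts satisfy condition (4), since $H^1K_U(k)=0$ by Lemma \ref{lem:split}.
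\end{proof}

\subsection{Existence and Uniqueness of Global BV Constructions}\label{sec:bv}

Let $(R,\omega_R)$ be a $(-1)$-shifted symplectic derived scheme and $i:S=t_0R\to R$. The following is the definition of \cite[Section 5.1]{Gr23}, with the quotient allowed to be an Artin $\infty$-stack.

\begin{Def}
A \emph{global BV construction} on $S$ consists of:
\begin{itemize}
\item a symplectic Artin $\infty$-stack $(Y,\omega_Y)$ and a smooth surjection $p:S\to Y$;
\item a homotopy $p^*\omega_Y\simeq i^*\omega_R$ such that $\Tt_{S/Y}\to K_S\to\Ll_{S/R}[-2]$ is an equivalence.
\end{itemize}
A morphism of global BV constructions is a morphism under $S$ and over $\cA$.
\end{Def}

The stack $Y$ is the quotient of $S$ by the \v Cech nerve of $p$, a Segal groupoid with smooth source and target maps. The second condition says that $Y\leftarrow S\to R$ is a Lagrangian correspondence. Indeed $\Tt_{S/Y}$ and $\Ll_{S/R}[-2]$ are the fibers of the vertical maps in the square:
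\[\begin{tikzcd}
\Tt_S\arrow[r]\arrow[d] & i^*\Tt_R\arrow[d]\\
p^*\Tt_Y\arrow[r] & \Ll_S[-1].
\end{tikzcd}\]

\begin{Th}\label{th:bv}
Let $\BV(R)$ be the image of the smooth morphism $S\to\fBV$ defined by $i^*\omega_R$.
\begin{enumerate}
\item The stack $\BV(R)$ is a global BV construction on $S$.
\item Every global BV construction on $S$ has a unique morphism to $\BV(R)$, and this morphism is \'etale and surjective.
\item Let $Y'\leftarrow S'\to R$ be a Lagrangian correspondence of derived Artin stacks. Assume that $S'\to Y'$ is smooth and surjective, and that $t_0S'\to S$ is an isomorphism. Then there is a unique morphism $t_0Y'\to\BV(R)$ under $S$ and over $\cA$, and it is smooth and surjective.
\end{enumerate}
\end{Th}
\begin{proof}
The stack $\BV(R)$ is open in $\fBV$, so it is symplectic. By Theorem \ref{th:terminal}(2) and Lemma \ref{lem:split} we have
\[\Tt_{S/\BV(R)}\simeq\tau^{\leq0}K_S\simeq\Ll_{S/R}[-2].\]
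This proves (1).

Let $S\to Z$ be any smooth surjection over $\cA$ onto an Artin $\infty$-stack. A morphism $Z\to\fP_{-1}$ under $S$ is automatically smooth, and its image is $\BV(R)$. The space of such morphisms over $\cA$ is therefore a fiber of the restriction map from smooth morphisms $Z\to\fP_{-1}$ to smooth morphisms $S\to\fP_{-1}$, both taken over $\cA$. It is contractible by Theorem \ref{th:terminal}(1). With $Z=t_0Y'$ this gives (3). Together with Theorem \ref{A}(2) it gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $R=\RCrit(f)$ and $\BV(f)=\BV(R)$. Over an affine open of $X$, a Koszul--Tate resolution is semi-free over $\cO_R$ on the generators $\mathcal L_{\mathrm{KT}}[2]$. Hence $\Ll_{S/R}[-2]$ is $\mathcal L_{\mathrm{KT}}|_S$, with the linear part of the Koszul--Tate differential.
\end{proof}

\begin{RQ}
In particular $H^0\Tt_{S/\BV(f)}=H^{-1}(\cO_R)$. This is the module of vector fields which annihilate $f$, modulo the trivial ones $\iota_{df}(\bigwedge^2\Tt_X)$. All of them are thus tangent to the algebraic groupoid $S\times_{\BV(f)}S$. Theorem \ref{th:bv}(3) applies to the almost derived critical loci $S'$ of \cite{Gr23}. It covers for instance the equivariant derived critical loci of \cite{AC21,BSS21}.
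\end{RQ}

\subsection{Points and Examples}\label{sec:ex}

Consider germs of functions $f\in\fm^2\subset k\{x_1,\dots,x_d\}$, for all $d\geq0$, where $k\{x_1,\dots,x_d\}$ is the henselization of the polynomial ring at the origin. \emph{Stable equivalence} is the relation generated by three operations: changing coordinates, adding the square of a new variable, and adding a new variable on which $f$ does not depend. The following proposition completes the proof of Theorem \ref{A}.

\begin{Prop}
The set $\pi_0\fBV(k)$ is the set of stable equivalence classes of such germs.
\end{Prop}
\begin{proof}
Every point comes from some $f$ by Theorem \ref{th:nd}. Adding a square changes neither $\Crit(f)$ nor its section of $\mathcal S^0$. So stably equivalent germs give the same point by Corollary \ref{cor:points}.

Conversely, assume that $f$ and $g$ give the same point. By Corollary \ref{cor:points}, after adding variables their critical germs are isomorphic over $\cA$. By the Morse lemma with parameters we may assume that $f,g\in\fm^3$. Both ambient spaces are then minimal embeddings, so the isomorphism extends to them. We are reduced to the case where $f$ and $g$ have the same Jacobian ideal $I$, and $g-f=\sum c_{ij}\partial_if\,\partial_jf$ lies in $I^2$.

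We finish with a classical argument of Tougeron. Write
\[f(x+h)=f(x)+\sum h_i\partial_if+\sum r_{ij}(x,h)h_ih_j,\qquad r_{ij}(0,0)=0,\]
and put $h=a\nabla f$ for an unknown matrix $a$. Then $f(x+h)=g(x)$ as soon as $a+a^{T}r(x,a\nabla f)\,a=c$. At $x=0$ this equation reads $a=c(0)$, so it has a solution by Hensel's lemma. Since $h_i\in I\subset\fm^2$, the map $x\mapsto x+h$ is a change of coordinates.
\end{proof}

\begin{Ex}
If $\Crit(f)$ is smooth and nonempty, then $\BV(f)=\Spec k$, as one expects from a theory which is pure gauge. Indeed, all the charts of $\BV(f)$ are smooth schemes, and $\cA$ is contractible on these. So there are smooth morphisms $\BV(f)\to\Spec k\to\BV(f)$ over $\cA$. Their composite is the identity by Theorem \ref{th:terminal}(1).
\end{Ex}

\begin{Ex}\label{ex:xyz}
Let $Y$ be a global BV construction and let $\Spec A$ be a germ of $S$. By non-degeneracy,
\[\dim H^{-i}\Tt_Y(k)=\dim H^{-i-1}(\Ll_A\otimes k)=\varepsilon_{i+2}(A)\qquad(i\geq0),\]
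where the $\varepsilon_j(A)$ are the deviations of $A$. By \cite{Ha87} they are all positive unless $A$ is a complete intersection. So $Y$ can be an Artin stack only if $S$ is a local complete intersection.

For $f=xyz$, the scheme $S$ is the union of the three axes. The stack $\BV(f)$ has two points: an open copy of $\Spec k$, and the image of the origin. The ring $k[x,y,z]/(xy,yz,zx)$ is Koszul with Poincar\'e series $(1+t)/(1-2t)$, so its deviations are $3,3,2,3,6,\dots$ The tangent cohomology at the origin has dimensions $3,2,3,6,\dots$ in degrees $0,-1,-2,-3,\dots$ The two dimensions in degree $-1$ are those of the torus which preserves $xyz$. The lower degrees are the infinite tower of ghosts for ghosts.
\end{Ex}

\appendix
\section{Semi-Simplicial Objects}\label{app}

\subsection{Kan Conditions and Realization}

A Kan semi-simplicial set admits degeneracies \cite{RS71}. If $E\to B$ is a Kan fibration of semi-simplicial sets and $B$ has degeneracies, then $E$ has compatible degeneracies \cite[Theorem 2.1 and Addendum 2.2]{St18}. Adding degeneracies does not change the homotopy type of the realization. The usual properties of Kan simplicial sets therefore give the following.

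\begin{Lem}\label{lem:kan}
Let $B$ be a Kan semi-simplicial set and let $E,E'\to B$ be Kan fibrations.
\begin{enumerate}
\item Every path in $|B|$ between two vertices is homotopic to an edge. An edge of $B$ lifts to $E$ with prescribed ends as soon as it does so up to homotopy.
\item The space $|E\times_BE'|$ is the homotopy pullback $|E|\times_{|B|}|E'|$.
\item The full subobject of $B$ spanned by a set of vertices realizes to the union of the components of $|B|$ which meet that set.
\end{enumerate}
\end{Lem}

\begin{Lem}\label{lem:hyper}
Let $E_\bullet$ be a semi-simplicial space whose matching maps $E_m\to E(\partial\Delta^m)$ are onto on $\pi_0$ for all $m\geq0$. Then $|E_\bullet|$ is contractible.
\end{Lem}
\begin{proof}
Choose a Reedy fibrant model in simplicial sets. Its matching maps are Kan fibrations which are onto on $\pi_0$, so they are onto in each simplicial degree $l$. Hence every boundary has a filler in the semi-simplicial set $E_{\bullet,l}$. This set is then a retract of its cone, so it is contractible. Realizing in the direction $l$ gives the result.
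\end{proof}

\end{document}
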